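# Scaling laws of the Loschmidt echo spectrum at the excited state quantum phase transition of a spinor Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Loschmidt echo spectrum has been proposed, on numerical evidence, as a probe of the excited state quantum phase transition (ESQPT) in a spin-1 Bose-Einstein condensate. We derive its scaling with the atom number $N$ from the exact quantum dynamics, with controlled errors. The entropy of the long time averaged spectrum grows as $\ln N$ on both sides of the ESQPT, but equals $\frac34\ln N+2\ln\ln N+O(1)$ at the critical quench. For quenches from the polar phase across the ground state transition it equals $\frac12\ln N+\ln\ln N+O(1)$. We also obtain the limiting energy distribution in closed form. Its variance, which increases with the quench strength at the sizes studied so far, vanishes at the critical quench as $8\varepsilon_c^2/(3\ln N)$, where $\varepsilon_c$ is the critical energy. The time evolved distribution at this quench is determined for all times $o(\sqrt N)$ and shows a train of bursts with explicit non-Gaussian laws. The results also hold for the Lipkin-Meshkov-Glick model and related two-level boson models.

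## I. Introduction

An excited state quantum phase transition (ESQPT) is a singularity of the density of states produced by a stationary point of the classical Hamiltonian [1,2]. Spin-1 Bose-Einstein condensates (BECs) have such a transition [3], and their excited state phase diagram has been measured [4].

Niu and Wang [5] proposed to detect this ESQPT through the Loschmidt echo spectrum [6], the populations of the prequench eigenstates after a quench. Their computations for $N\le2000$ show that the variance of the long time averaged energy distribution increases with the quench strength, with a change of slope at the critical quench. The entropy has a small dip there. They left open the scaling analysis of these signatures, their validity in other models, and quenches across the ground state transition. Later work on this condensate has addressed phase space structure [7], fractal dimensions of eigenstates in the Fock basis [8], and eigenstate spin fluctuations, described by an orbit average with a fitted cutoff [9].

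The closest analytical work is that of Mathew and Tiesinga [10]. Within the truncated Wigner approximation they found damped oscillations, and long time averages that approach their saddle point values as $1/\ln N$; see also Ref. [11]. Chuchem *et al.* [12] estimated participation numbers of order $\sqrt N\ln N$ and $\ln N$ for states on a separatrix, in the eigenbasis of the Hamiltonian that generates the dynamics. Logarithmic concentration of eigenfunctions at unstable points is known from Refs. [13,14], and wave packets at logarithmic times are studied in Refs. [15,16]. These results do not determine the entropy of the Loschmidt echo spectrum, which depends on individual overlaps between the eigenstates of two Hamiltonians.

In this work we bound these overlaps and carry out the scaling analysis. The leading coefficient of the entropy separates three classes of quenches: it is $1$ away from the ESQPT, $3/4$ at the critical quench, and $1/2$ for quenches from the polar phase. The entropy dip therefore deepens without bound as $N$ grows. The monotonic growth of the variance, in contrast, is a finite size effect. No semiclassical approximation is assumed in the derivations.

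Section II introduces the system and establishes the estimates we need. Section III derives the time evolved and long time averaged results, and Sec. IV concludes.

## II. Quantum system

We consider the ferromagnetic spin-1 BEC in the single-mode approximation, with even $N$ and zero magnetization. In units of the interaction strength [5],

$$H(\kappa)=-\frac1N\left[a_0^{\dagger2}a_1a_{-1}+a_1^\dagger a_{-1}^\dagger a_0^2+N_0X\right]+\kappa X,\qquad X=N_1+N_{-1}.\tag{1}$$

Let $|k\rangle$, $0\le k\le N/2$, be the Fock state with $N_{\pm1}=k$, and put $x=X/N=2k/N$. The matrix $H$ is tridiagonal, with $H_{kk}=Na(x)$ and $H_{k,k+1}=-b_k$, where

$$a(x)=\kappa x-x(1-x),\qquad b_k^2=\frac{(k+1)^2(N-2k)(N-2k-1)}{N^2}.\tag{2}$$

Its spectrum is nondegenerate. Since $b_k=Nx(1-x)/2+O(1)$,

$$\langle\Phi|H|\Phi\rangle=\sum_kb_k|\Phi_{k+1}-\Phi_k|^2+\sum_k\left\{N[2x^2-(2-\kappa)x]+O(1)\right\}|\Phi_k|^2.\tag{3}$$

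Replacing $(k+1)^2$ by $(k+1)(k+n_b/2)$ in Eq. (2) gives the $O(n_b)$-invariant sector of the two-level boson models [1]. These include the Lipkin-Meshkov-Glick ($n_b=1$), vibron ($n_b=3$) and interacting boson ($n_b=5$) models. Every step below holds unchanged for fixed $n_b$.

We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ when both $A\lesssim B$ and $B\lesssim A$. Positive constants $c,C$ are independent of $N$.

### A. Classical limit

The classical energy per atom is $\mathcal E=\kappa x-2x(1-x)\cos^2\varphi$, with $\varphi$ the spinor phase. The motion obeys

$$\dot x^2=R(x)=4\left[x^2(1-x)^2-(a-\mathcal E)^2\right]=4(\kappa x-\mathcal E)\left[\mathcal E+(2-\kappa)x-2x^2\right].\tag{4}$$

For $0<\kappa<2$ the ESQPT lies at $\mathcal E=0$. One root of $R$ is $\mathcal E/\kappa$, and the other two have product $-\mathcal E/2$. For all orbits used below, the roots satisfy $x_3<0<x_2<x_1$, with $x_1\asymp1$ and $x_2\asymp|x_3|\asymp|\mathcal E|$. With $d_j=x_j-x_3$, the orbit starting at $x_1$ is [17]

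$$x_{\mathcal E}(t)=x_3+d_1\,\mathrm{dn}^2(\Omega t|m),\qquad\Omega^2=2\kappa d_1,\qquad m'=1-m=d_2/d_1.\tag{5}$$

Its period is $2K/\Omega$, where $K=K(m)$ is the complete elliptic integral of the first kind.

We need a quantum-classical comparison of Egorov type [18] that remains uniform near $\mathcal E=0$. Fix $E=N\mathcal E$ and a weight $r(x)\asymp x+|\mathcal E|+1/N$. A classical observable $F=f(x)+h(x)\dot x$ has time derivative

$$\dot F=(h'R+hR'/2)+f'\dot x.$$

We call $F$ *regular* if $|f^{(j)}|\lesssim r^{-j}$ and $|h^{(j)}|\lesssim r^{-1-j}$ on $[0,1]$ for $j=0,1,2$. We quantize it as $\hat F=f+2i(B^\dagger h-hB)$, where $B|k+1\rangle=(b_k/N)|k\rangle$. For regular $F$,

$$i[H,\hat F]=\hat{\dot F}+M_0+M_1D+DM_2,\qquad D=H/N-\mathcal E.\tag{6}$$

Here the $M_j$ are banded matrices. The entries of $M_0$ are $O(1/Nr)$ and those of $M_{1,2}$ are $O(1/r)$. Each entry involves the bounds on $f,h$ only within two sites.

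To verify Eq. (6), put $f_\Delta=\frac N2[f(x+2/N)-f(x)]$. Since $H=N(a-B-B^\dagger)$, we have exactly

$$i[H,\hat F]=2i(B^\dagger f_\Delta-f_\Delta B)-4(a_\Delta hB+h_\Delta B^2+\mathrm{h.c.})+4N(hBB^\dagger-B^\dagger hB).$$

The entries of $B$ are $O(r)$. The diagonal matrix $BB^\dagger$ is a polynomial in $x$, equal to $\beta+O(r/N)$ with $\beta=x^2(1-x)^2/4$. Up to entries $O(1/Nr)$, Taylor's formula turns the first term into the quantization of $f'\dot x$ and the other two into

$$-4a'hW-4Wh'W+16h'\beta+8h\beta',\qquad W=B+B^\dagger.$$

Substituting $W=a-\mathcal E-D$ gives Eq. (6). For $v=i[H,x]=2i(B^\dagger-B)$, the same computation gives, in operator norm,

$$i[H,v]=R'(x)/2+4a'(x)D+O(1/N).\tag{7}$$

The classical flow preserves regularity uniformly in time. To see this, let $|E|\ge1$ and $y=(x-x_3)/d_1$, so that $y\asymp r\gtrsim m'$. Denote the Jacobi functions of $\Omega t$ by $\mathsf s,\mathsf c,\mathsf d$. The addition formula for dn expresses $y(t)$ through the initial data:

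$$y(t)=\frac{y\mathsf d^2+(1-y)(y-m')\mathsf s^2\mathsf c^2}{Q^2}+\frac{\mathsf{scd}}{Q^2}\frac{\dot y}{\Omega},\qquad Q=\mathsf c^2+y\mathsf s^2.$$

Each of $y$, $\mathsf c^2$ and $\mathsf d^2=\mathsf c^2+m'\mathsf s^2$ is $\lesssim Q$. The $j$th $y$-derivative of the first numerator is therefore $O(Qy^{1-j})$, while that of $Q^{-2}$ is $O(Q^{-2}y^{-j})$. Also $|\mathsf{scd}|\lesssim Q$. Thus $y(t)$ is regular, with constants independent of $t$.

Products of regular observables are regular, since $|R^{(j)}|\lesssim r^{2-j}$. Hence $G_t=g(x(t))$ is regular for every polynomial $g$. It satisfies $\partial_tG_t=\dot G_t$, and its average over a period is the constant orbit average $\bar g(\mathcal E)$. Both identities hold on the orbit and extend to $[0,1]$ by analyticity in $x$.

Differentiating $e^{iH(t-t')}\hat G_{t'}e^{-iH(t-t')}$ in $t'$ and using Eq. (6), we obtain

$$\left|\langle\Phi|e^{iHt}g(x)e^{-iHt}-\hat G_t|\Phi\rangle\right|\lesssim\frac{t}{|E|}\|\Phi\|\left(\|\Phi\|+\|(H-E)\Phi\|\right).\tag{8}$$

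For an eigenstate of energy $E$, averaging over one period gives

$$\langle g(x)\rangle=\bar g(\mathcal E)+O(K/|E|).\tag{9}$$

### B. Eigenstates near the ESQPT

Let $u$ be a real normalized eigenvector with energy $E$. Put $\Lambda=1+|E|$ and $U_k^2=u_k^2+u_{k+1}^2$. We call an interval of sites *oscillatory* if, for a fixed $c>0$, all its sites satisfy

$$c\Lambda\le k\le(1-c)N/2,\qquad|Na-E|\le2(1-c)b_k.$$

For any two sites of such an interval,

$$(k+1)U_k^2\asymp(k'+1)U_{k'}^2.\tag{10}$$

This follows from the Turán determinant method [19]. The numbers $z_k=\sqrt{k+1}\,u_k$ obey $\tilde b_kz_{k+1}+\tilde b_{k-1}z_{k-1}=\tilde a_kz_k$, where $\tilde b_k=b_k/\sqrt{(k+1)(k+2)}$ and $\tilde a_k=(Na-E)/(k+1)$. The form $I_k=\tilde b_k(z_k^2+z_{k+1}^2)-\tilde a_kz_kz_{k+1}$ is $\asymp(k+1)U_k^2$ for large $k$ in the interval. It satisfies

$$I_k-I_{k-1}=(\tilde b_k-\tilde b_{k-1})(z_k^2+z_{k-1}z_{k+1})-(\tilde a_k-\tilde a_{k-1})z_{k-1}z_k.$$

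The relative increments are $O(1/N+\Lambda/k^2)$, and their sum is bounded. The finitely many remaining sites are covered by the recurrence itself, which proves Eq. (10).

Now let $0<\kappa<2$ and let $\ell_E=\ln(N/\Lambda)$ exceed a large constant. Choose $r=x-x_3+1/N\asymp(X+\Lambda)/N$ and define $s=\ln(Nr/\Lambda)$. This variable ranges over $[0,\ell_E]$, up to $O(1)$ at each end. In the state $u$, uniformly in $j$ and $E$,

$$\Pr(j\le s\le j+1)\lesssim\frac1{\ell_E},\qquad\langle s\rangle=\frac{\ell_E}2+O(1),\qquad\langle x^2\rangle=\frac{(2-\kappa)^2}{3\ell_E}+O(\ell_E^{-2}).\tag{11}$$

This is the quantitative form of logarithmic concentration [13,14] that we need.

To prove it, apply Eq. (6) with $f=0$ and $h=\eta(s)/r$. Since $R/r^2=8\kappa(d_1-r)(1-d_2/r)+O(1/Nr)$, with the same error after differentiation in $s$, we get the hypervirial relation

$$\left\langle\eta'\Big(d_1+d_2-r-\frac{d_1d_2}r\Big)+\frac\eta2\Big(\frac{d_1d_2}r-r\Big)\right\rangle=O\left(\Big\langle\frac{\eta_*}{Nr}\Big\rangle\right).\tag{12}$$

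Here $\eta_*$ bounds $|\eta|+|\eta'|+|\eta''|$ within a fixed distance of $s$.

The bulk $C\le s\le\ell_E-C$ is oscillatory for large $C$, because $(Na-E)/2b_k=\kappa-1+O(e^{-C})$ there. By Eq. (10), its unit intervals in $s$ have comparable probabilities, which are therefore $O(1/\ell_E)$.

To include the two ends, let $\eta$ be a smooth step from $-1$ to $1$, of unit width, at $s=\ell_E/2$. Below the step $r\lesssim e^{-\ell_E/2}$, and above it $d_2/r\lesssim e^{-\ell_E/2}$. Equation (12) then gives

$$\langle r\rangle+|E|\langle1/Nr\rangle\lesssim1/\ell_E+\langle1/Nr\rangle.$$

If $|E|$ exceeds a large constant, the last term is absorbed on the left. Otherwise only finitely many sites lie below the bulk, so the recurrence extends Eq. (10) to $k=0$ and gives $\langle1/Nr\rangle\lesssim1/\ell_E$. In both cases $\langle r+e^{-s}\rangle\lesssim1/\ell_E$. As $r=e^{s-\ell_E}$, the first claim in Eq. (11) follows.

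That claim implies $\langle|s|^je^{-s}\rangle+\langle|s-\ell_E|^jr\rangle\lesssim1/\ell_E$ for fixed $j$. The choices $\eta=s$, $s^2/2$ and $r$ in Eq. (12) now yield

$$\ell_E\langle r\rangle=2d_1+O(1/\ell_E),\qquad d_1\langle s\rangle=\tfrac14\ell_E^2\langle r\rangle+O(1),\qquad\langle r^2\rangle=\tfrac23d_1\langle r\rangle+O(\Lambda/N).$$

With $d_1=1-\kappa/2+O(\mathcal E)$, these give the other two claims.

Finally, for $M\ge1$ the number of eigenvalues obeys

$$\#\{|E|\le M\}\lesssim M\ln N\quad(0<\kappa<2),\qquad\#\{|E|\le M\}\lesssim M\quad(\kappa>2).\tag{13}$$

For the first bound we may assume $M\le cN$. Each eigenvector counted has at least half its weight in its bulk, so $U_k^2\gtrsim1/(M\ln N)$ at a common site $k\asymp M$. The sum of $U_k^2$ over all eigenvectors is 2, which gives the bound. The second follows by the min-max principle from $H\ge(\kappa-2)X-C$, a consequence of Eq. (3).

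## III. Loschmidt echo spectrum and ESQPT

Let $\psi_n$ be the eigenstates of $H_i=H(\kappa_i)$, with energies $E_n$, and put $\varepsilon_n=(E_n-E_0)/N$. The ground state $\psi_0$ evolves under $H_f=H(\kappa_f)=H_i+\delta\kappa X$, whose eigenstates and energies are $|\alpha\rangle$ and $E_\alpha$. The Loschmidt echo spectrum and its long time average are

$$L_n(t)=|\langle\psi_n|e^{-iH_ft}|\psi_0\rangle|^2,\qquad\mathcal L_n=\sum_\alpha p_\alpha|\langle\psi_n|\alpha\rangle|^2,\qquad p_\alpha=|\langle\alpha|\psi_0\rangle|^2.$$

The associated energy distributions are $P_t(\varepsilon)=\sum_nL_n(t)\delta(\varepsilon-\varepsilon_n)$ and $P(\varepsilon)=\sum_n\mathcal L_n\delta(\varepsilon-\varepsilon_n)$, with variances $\Sigma(t)$ and $\Sigma$. We consider two protocols.

**Protocol I** is that of Ref. [5]. Here $0<\kappa_i<2$ is fixed, and $\delta\kappa$ lies in a compact subset of $(0,\infty)$ and may depend on $N$. We put

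$$x_0=\frac{2-\kappa_i}4,\qquad\delta\kappa_c=2x_0,\qquad\varepsilon_c=2x_0^2,\qquad\omega=\sqrt{4-\kappa_i^2},\qquad\Lambda_N=N|\delta\kappa-\delta\kappa_c|+\sqrt N.$$

**Protocol II** crosses the ground state transition. Here $\kappa_i>2$ and $0<\kappa_f<2$ are fixed, and $\Lambda_N=1$.

In both cases we define $\ell=\ln(N/\Lambda_N)$. We write $\Lambda_\alpha,\ell_\alpha$ and $\ell_n$ for the quantities of Sec. II B at the energies $E_\alpha$ and $E_n$. We first show that $\ell_\alpha$ is typically close to $\ell$:

$$\sum_{|\ell_\alpha-\ell|>y}p_\alpha\lesssim e^{-y/4}.\tag{14}$$

In protocol II, Eq. (3) and $E_0\le H_{00}=0$ give $\langle X\rangle\lesssim1$ in $\psi_0$. Moreover $H_f^2\le C(X+1)^2$, so $\langle|H_f|\rangle\lesssim1$ by operator monotonicity of the square root. Markov's inequality gives Eq. (14).

In protocol I, put $\xi=x-x_0$ and $\gamma=\omega\xi+iv$. Equation (3), with a Gaussian trial vector of width $\sqrt N$ sites, gives $E_0=-N\varepsilon_c+O(1)$ and $H_i-E_0\ge2N\xi^2-C$. We apply this inequality to $\psi_0$ and to $\xi\psi_0$, noting that $\langle\xi(H_i-E_0)\xi\rangle=\frac12\langle[\xi,[H_i,\xi]]\rangle=O(1/N)$. This yields $\|\xi^j\psi_0\|\lesssim N^{-j/2}$ for $j=1,2$.

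For $H_i$ at $\mathcal E=-\varepsilon_c$ we have $R'/2=-\omega^2\xi+O(\xi^2)$. Equation (7) then gives $\|(H_i-E_0+\omega)\gamma\psi_0\|\lesssim1/N$. Altogether,

$$\|\xi\psi_0\|+\|v\psi_0\|\lesssim N^{-1/2},\qquad\|\xi^2\psi_0\|+\|\gamma\psi_0\|\lesssim N^{-1}.\tag{15}$$

Let $\bar E=N\bar{\mathcal E}=Nx_0(\delta\kappa-\delta\kappa_c)$. Since $(H_f-\bar E)\psi_0=[N\delta\kappa\,\xi+O(1)]\psi_0$, Eq. (15) implies

$$\|(H_f-\bar E)^j\psi_0\|\lesssim N^{j/2},\qquad j=1,2.\tag{16}$$

The orbit $\bar x(t)$ of $H_f$ at energy $\bar{\mathcal E}$ starts at $x_1=x_0$, with $\ddot{\bar x}(0)=-\delta\kappa\,\omega^2/4$. Put $\psi(t)=e^{-i(H_f-\bar E)t}\psi_0$. Equations (7), (15), (16) and Grönwall's inequality give

$$\|(x-\bar x(t))\psi(t)\|+\|(v-\dot{\bar x}(t))\psi(t)\|\lesssim N^{-1/2},\qquad|t|\le1.\tag{17}$$

For a small fixed $t_0$, the amplitude $A(t)=\langle\psi_0|\psi(t)\rangle$ therefore satisfies

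$$|A(t)|\lesssim\frac1{1+\sqrt N|t|}\quad(|t|\le t_0),\qquad A(\tau/\sqrt N)=e^{-\sigma^2\tau^2/2}+o(1),\qquad\sigma^2=\frac{\delta\kappa^2\omega}8.\tag{18}$$

The bound follows by letting $v$ act to the left and to the right in $\langle\psi_0|v|\psi(t)\rangle$. For the limit, $\xi=(\gamma+\gamma^\dagger)/2\omega$ and Eq. (15) give

$$\dot A=-i\frac{N\delta\kappa}{2\omega}\langle\psi_0|\gamma|\psi(t)\rangle+O(1).$$

Integrating the Heisenberg equation of $\gamma$ with Eqs. (7) and (17) gives $\gamma\psi(t)=i\ddot{\bar x}(0)t\,\psi(t)+O(t^2+1/N)$. Hence $dA/d\tau=-\sigma^2\tau A+O((1+\tau^2)/\sqrt N)$, as required.

By Fejér's kernel and Eq. (18), every energy interval $J$ of length $w\ge1/t_0$ obeys

$$\Big(\sum_{E_\alpha\in J}p_\alpha\Big)^2\lesssim w\int_{-1/w}^{1/w}|A(t)|^2dt\lesssim\frac w{\sqrt N}.$$

This bounds the weight of $\Lambda_\alpha<e^{-y}\Lambda_N$ by $Ce^{-y/4}$ when $\Lambda_N\le e^{y/2}\sqrt N$. For larger $\Lambda_N$, and for the opposite tail $\Lambda_\alpha>e^y\Lambda_N$, Chebyshev's inequality and Eq. (16) suffice. This completes the proof of Eq. (14).

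### A. Energy distribution of the evolved state

Consider protocol I, and let $Z$ be a standard normal variable. For every continuous $g$ and all times $t=o(\Lambda_N)$,

$$\int g(\varepsilon)P_t(\varepsilon)\,d\varepsilon=\mathbb E\,g\big(\delta\kappa[x_0-x_{\mathcal E}(t)]\big)+o(1),\qquad\mathcal E=\bar{\mathcal E}+\frac{\sigma Z}{\sqrt N}.\tag{19}$$

The negligible event $|Z|>\ln N$ is omitted. The right side is an average over orbits, as in the truncated Wigner approach [10]. Equation (19) shows that it is asymptotically exact far beyond the time $\ln N$, even on the separatrix.

It suffices to treat polynomials. We have

$$(H_i-E_0)/N=\delta\kappa(x_0-x)+(H_f-\bar E)/N+O(1/N),$$

and $[H_f/N,x]=O(1/N)$. By Eq. (16), uniformly in $t$,

$$\int gP_t\,d\varepsilon=\langle\psi(t)|g(\delta\kappa[x_0-x])|\psi(t)\rangle+O(N^{-1/2}).\tag{20}$$

We evaluate the right side by splitting $\psi_0$ into narrow energy windows. Choose $w\to\infty$ with $w\le N^{1/4}$ and $tw/\Lambda_N\to0$. Let $\chi$ be a fixed smooth real bump, rescaled to have support $[-1/w,1/w]$ and $\int\chi^2=1$. Define

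$$\Phi_E=(2\pi)^{-1/2}\int\chi(t')e^{i(E-H_f)t'}\psi_0\,dt'.$$

Plancherel's theorem gives

$$\int|\Phi_E\rangle\langle\Phi_E|\,dE=\int\chi(t')^2|\psi(t')\rangle\langle\psi(t')|\,dt',\qquad\int\|(H_f-E)\Phi_E\|^2dE\lesssim w^2.$$

Replacing the initial state by this mixture changes Eq. (20) by $O(1/w)$, since polynomials in $x$ have bounded time derivatives.

Under the weight $\|\Phi_E\|^2$, the characteristic function of $(E-\bar E)/\sqrt N$ is the rescaled product of $A$ with the autocorrelation of $\chi$. By Eq. (18) and dominated convergence, it approaches a Gaussian in $L^2$. The probability density therefore approaches that of $\sigma Z$ in $L^2$, and hence in $L^1$.

We may thus discard the energies with $|E|<\theta\Lambda_N$ or $|E-\bar E|>\sqrt N/\theta$, whose weight vanishes as $N\to\infty$ and then $\theta\to0$. On the rest, Eq. (8) replaces the evolved observable by $\hat G_t$, where $G_t=f_t+h_t\dot x$. The total error is $O(tw/\theta\Lambda_N)$.

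By regularity, $\hat G_t-f_t(x_0)-h_t(x_0)v$ is banded, with entries $O(|\xi|+1/N)$. Equation (17) gives

$$\int\left(\|\xi\Phi_E\|^2+\|v\Phi_E\|^2\right)dE\lesssim w^{-2}.$$

So $\hat G_t$ may be replaced by the number $f_t(x_0)=f_t(x_1)+o(1)$. Since $f_t(x_1)$ is the value of the observable at $x_{\mathcal E}(t)$, Eq. (19) follows.

For fixed $\delta\kappa\ne\delta\kappa_c$ we have $\partial_{\mathcal E}x_{\mathcal E}(t)=O(1+t)$. Hence $\Sigma(t)\to0$ for all $t=o(\sqrt N)$.

The critical window is different. Let $z=(\delta\kappa-\delta\kappa_c)\sqrt{2N/\omega}$ be fixed. Then $d_1\to x_0$, $\Omega=\omega/2+O(N^{-1/2})$ and $d_2\simeq8|\mathcal E|/\omega^2$. From $K=\frac12\ln(16/m')+o(1)$ we find

$$K=\frac14\ln\frac{8\omega^3N}{(Z+z)^2}+o(1).\tag{21}$$

Put $T_N=\omega^{-1}\ln(8\omega^3N)$. At the times $t=jT_N+\tau$, with fixed integer $j\ge1$ and fixed $\tau$, Eqs. (5) and (19) show that $P_t$ converges to the law of

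$$\varepsilon=\varepsilon_c\tanh^2\!\left(\frac{\omega\tau}2+j\ln|Z+z|\right).\tag{22}$$

At times $t=O(\ln N)$ whose distance from all multiples of $T_N$ diverges, it converges instead to $\delta(\varepsilon-\varepsilon_c)$. For large $N$, the variance $\Sigma(t)$ is thus a train of bursts separated by $T_N$, and it vanishes between them.

### B. Long time averaged energy distribution

For fixed $\delta\kappa\ne\delta\kappa_c$ in protocol I, Eqs. (9), (16) and (20) show that $P$ converges to the distribution of $\delta\kappa[x_0-\bar x(t)]$ over one period. The roots of $R$ are $x_0$, $x_0-\delta\kappa/2$ and $\bar{\mathcal E}/\kappa_f$. Let $\varepsilon_<$ and $\varepsilon_>$ be the smaller and the larger of $\delta\kappa^2/2$ and $\delta\kappa\,\omega^2/(8\kappa_f)$. Then $m=\varepsilon_</\varepsilon_>$, and the weak limit is

$$P(\varepsilon)\to\frac{\sqrt{\varepsilon_>}}{2K\sqrt{\varepsilon(\varepsilon_<-\varepsilon)(\varepsilon_>-\varepsilon)}},\qquad0<\varepsilon<\varepsilon_<.\tag{23}$$

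Let $\mu$ be the complete elliptic integral of the second kind divided by $K$. The period averages of $\mathrm{dn}^2$ and $\mathrm{dn}^4$ are $\mu$ and $[2(2-m)\mu-m']/3$, so

$$\Sigma\to\varepsilon_>^2\left[\frac{2(2-m)\mu-m'}3-\mu^2\right].\tag{24}$$

We call a quench *near-critical* if $\ell\ge c\ln N$ for a fixed $c>0$. This covers protocol I whenever $|\delta\kappa-\delta\kappa_c|$ is bounded by a negative power of $N$, and all of protocol II. For such quenches,

$$\Sigma=\frac{\delta\kappa^2(2-\kappa_f)^2}{3\ell}+O(\ell^{-2}).\tag{25}$$

Indeed, $H_i|\alpha\rangle=(E_\alpha-\delta\kappa X)|\alpha\rangle$. In the state $|\alpha\rangle$, the operator $H_i/N$ therefore has mean $O(1/\ell_\alpha)$ and second moment $\delta\kappa^2\langle x^2\rangle+O(\Lambda_\alpha/N)$. Inserting Eq. (11) and averaging with Eq. (14) gives Eq. (25).

At the critical quench, $\ell=\frac12\ln N$ and $2-\kappa_f=\delta\kappa_c$. Hence $P\to\delta(\varepsilon-\varepsilon_c)$ and $\Sigma\simeq8\varepsilon_c^2/(3\ln N)$. Since the limit (24) is positive on both sides, $\Sigma$ is not monotonic in $\delta\kappa$ for large $N$. In protocol II, $\ell=\ln N$ and $P\to\delta(\varepsilon)$.

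In the critical window we can also find the next order:

$$\Sigma=\varepsilon_c^2\left[\frac2{3K_N}-\frac1{K_N^2}\right]+o\!\left(\frac1{\ln^2N}\right),\qquad K_N=\frac14\ln(8\omega^3N)-\frac12\mathbb E\ln|Z+z|.\tag{26}$$

By Eq. (14), only $N^{1/4}\le|E_\alpha|\le N^{3/4}$ matters, up to a negative power of $N$. To the same accuracy, Eq. (9) gives $\langle x\rangle=x_0/K$ and $\langle x^2\rangle=2x_0^2/(3K)$ for these states. The variable $K-\frac14\ln N$ converges in law by Eqs. (18) and (21), and its moments are bounded by Eq. (14). Expanding $1/K$ about $1/K_N$ proves Eq. (26).

This formula suggests why the collapse was not seen in Ref. [5]. The bracket in Eq. (26) has its maximum at $K_N=3$. The parameters used there, $N=1000$ and $\kappa_i=0.4$, give $K_N\approx3.07$ at $z=0$.

### C. Entropy of the long time averaged Loschmidt echo spectrum

Since $P$ is a sum of delta functions, its entropy requires a choice of resolution. We resolve individual levels and use $S=-\sum_n\mathcal L_n\ln\mathcal L_n$. Our main result is that every near-critical quench satisfies

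$$S=\ln N-\frac\ell2+\nu\ln\ln N+O(1),\tag{27}$$

with $\nu=2$ in protocol I and $\nu=1$ in protocol II. For fixed $\delta\kappa\ne\delta\kappa_c$ in protocol I, $S/\ln N\to1$. In particular:

| Quench | Entropy $S$ |
|---|---|
| I, fixed $\delta\kappa\ne\delta\kappa_c$ | $[1+o(1)]\ln N$ |
| I, $\delta\kappa=\delta\kappa_c\pm N^{-\zeta}$, $0<\zeta\le\frac12$ | $(1-\zeta/2)\ln N+2\ln\ln N+O(1)$ |
| I, $\delta\kappa=\delta\kappa_c$ | $\frac34\ln N+2\ln\ln N+O(1)$ |
| II, any $0<\kappa_f<2$ | $\frac12\ln N+\ln\ln N+O(1)$ |

We first show that the weight is spread over all logarithmic scales of $|E_n|$ between $\Lambda_N$ and $N$. We then show that, within one scale, it cannot concentrate on a small fraction of the levels.

By Eq. (14), the states with $\ell_\alpha<\ell/2$ have weight $O(N^{-c})$ and can be ignored. Fix one of the others, so that $\ell_\alpha\asymp\ln N$, and put $q_n=|\langle\psi_n|\alpha\rangle|^2$.

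*Distribution over scales.* Let $Y=E_\alpha-\delta\kappa X$, $M\ge\Lambda_\alpha$ and $\varrho=(Y\mp iM)^{-1}$. From $H_i|\alpha\rangle=Y|\alpha\rangle$ we get

$$(H_i\mp iM)\varrho|\alpha\rangle=|\alpha\rangle+[H_i,\varrho]|\alpha\rangle.$$

As $|Y\mp iM|\asymp X+M$, the commutator has entries $O((X+1)/(X+M)^2)$. Summing over unit intervals of $s$ with Eq. (11) gives

$$\left\|\frac M{H_i\mp iM}|\alpha\rangle-\frac M{Y\mp iM}|\alpha\rangle\right\|\lesssim\frac1{M\sqrt{\ln N}}.\tag{28}$$

Equation (11) also shows that $MY(Y^2+M^2)^{-1}|\alpha\rangle$ and $\Lambda_\alpha(Y-i\Lambda_\alpha)^{-1}|\alpha\rangle$ have squared norms $O(1/\ln N)$. By Eq. (28), the same is true with $H_i$ in place of $Y$. Therefore

$$\sum_{M\le|E_n|\le2M}q_n\lesssim\frac1{\ln N},\qquad\sum_{|E_n|\le\Lambda_\alpha}q_n\lesssim\frac1{\ln N}.\tag{29}$$

The squared norms of the two vectors in Eq. (28) differ by $O(1/M)$. We integrate them against $dM/M$ from $\Lambda_\alpha$ to $N$ and use $\|H_i\|,\|Y\|\lesssim N$. With Eq. (11), the result is

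$$\sum_nq_n\ln(|E_n|+\Lambda_\alpha)=\langle\ln(X+\Lambda_\alpha)\rangle+O(1)=\ln N-\frac{\ell_\alpha}2+O(1).\tag{30}$$

*Upper bound.* Equation (13) gives $\sum_n(|E_n|+\Lambda_N)^{-1}\lesssim(\ln N)^\nu$. By Gibbs' inequality,

$$S\le\sum_n\mathcal L_n\ln(|E_n|+\Lambda_N)+\nu\ln\ln N+O(1).$$

Replacing $\Lambda_N$ by $\Lambda_\alpha$ in the logarithm costs at most $|\ell_\alpha-\ell|$. Equations (14) and (30) thus give the upper bound in Eq. (27).

*Individual overlaps.* Let $k_*=(E_\alpha-E_n)/(2\delta\kappa)$, which locates the crossing of the two classical orbits, and assume $|k_*|\ge1$. Put $j=k-k_*$ and $f=j/(j^2+|k_*|)$. The two eigenvalue equations give $\langle\alpha|[H_f,f]|\psi_n\rangle=-2\delta\kappa\langle\alpha|jf|\psi_n\rangle$, that is,

$$\langle\alpha|\psi_n\rangle=\Big\langle\alpha\Big|\frac{|k_*|}{j^2+|k_*|}-\frac{[H_f,f]}{2\delta\kappa}\Big|\psi_n\Big\rangle.$$

The operator on the right is tridiagonal, with entries $O((k+|k_*|)/(j^2+|k_*|))$. Let $U_k$ and $V_k$ be the amplitudes of Sec. II B for $|\alpha\rangle$ and $\psi_n$. We sum directly over $|j|\le c|k_*|$ and use the Cauchy-Schwarz inequality elsewhere, obtaining

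$$q_n\lesssim|k_*|\max_{|j|\le c|k_*|}U_k^2V_k^2+k_*^{-2}.\tag{31}$$

The first term is absent if $k_*<0$.

Call a level *interior* if $C_0\Lambda_\alpha\le|E_n|\le N/C_0$, for a large fixed $C_0$. Then $|k_*|\asymp|E_n|$. For $k_*>0$, the interval $|j|\le ck_*$ lies in the bulk of $|\alpha\rangle$. For small $c$ it is also oscillatory for $\psi_n$, because the diagonals of $H_f-E_\alpha$ and $H_i-E_n$ differ by only $2\delta\kappa j$.

On this interval, Eqs. (10) and (11) give $U_k^2\lesssim1/(k_*\ln N)$ and $V_k^2\lesssim1/(k_*\ell_n^{\nu-1})$. In protocol II the latter bound uses only Eq. (10) and normalization. Hence interior levels satisfy

$$q_n|E_n|(\ln N)^\nu\lesssim\left(\frac{\ln N}{\ell_n}\right)^{\nu-1}+\frac{\ln^2N}{|E_n|}.\tag{32}$$

*Lower bound.* We claim that

$$\sum_nq_n\ln\left[q_n(|E_n|+\Lambda_\alpha)(\ln N)^\nu\right]\le C.\tag{33}$$

By Eq. (29), the levels that are not interior have total weight $O(1/\ln N)$. Their logarithms are at most $C\ln N$, so they contribute at most a constant. We group the interior levels into dyadic shells of $|E_n|$. By Eqs. (29) and (32), their contribution is at most

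$$C+\frac C{\ln N}\sum_{j\ge1}\left[\ln_+\frac{\ln N}j+\ln_+\frac{\ln^2N}{2^j}\right]=O(1),$$

where $\ln_+=\max(\ln,0)$. This proves Eq. (33).

Together with Eq. (30), it gives

$$-\sum_nq_n\ln q_n\ge\ln N-\frac{\ell_\alpha}2+\nu\ln\ln N-C.$$

The entropy is concave, so $S$ is at least the $p_\alpha$-average of the left side. Equation (14) completes the proof of Eq. (27).

*Noncritical quenches.* Fix $\delta\kappa\ne\delta\kappa_c$ in protocol I, and let $\theta\le\varepsilon_n\le\varepsilon_<-\theta$ for a small $\theta>0$. If $|E_\alpha-\bar E|\le cN$ with $c$ small, then $2k_*/N$ is close to $x_0-\varepsilon_n/\delta\kappa$, which lies strictly between the turning points. An interval of length $\asymp N$ around $k_*$ is therefore oscillatory for both eigenvectors. Equations (10) and (31) give $q_n\lesssim1/N$.

The remaining $\alpha$ have weight $O(N^{-2})$ by Eq. (16), so $\mathcal L_n\le C_\theta/N$. By Eq. (23), the total weight of these levels tends to one as $N\to\infty$ and then $\theta\to0$. Since $S\le\ln(N/2+1)$, we conclude that $S/\ln N\to1$.

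For $\delta\kappa>\delta\kappa_c$ we have $\varepsilon_c<\varepsilon_<$, so this argument covers the levels with $|E_n|\le\sqrt N$. For them, Eq. (11) gives $V_k^2\lesssim1/(N\ln N)$, and hence $\mathcal L_n\lesssim1/(N\ln N)$. The dip of $\mathcal L_n$ at $\varepsilon_c$ observed in Ref. [5] is thus a suppression by at least a factor of order $\ln N$ relative to the mean population.

## IV. Conclusions

We have derived the large-$N$ scaling of the Loschmidt echo spectrum in the spin-1 BEC and in the related two-level boson models. The effective number of prequench levels populated in the long time average, $e^S$, is $N^{1-o(1)}$ away from the ESQPT. It is of order $N^{3/4}\ln^2N$ at the critical quench and of order $N^{1/2}\ln N$ after a quench from the polar phase. In the last two cases the energy distribution collapses to a point, with a variance that vanishes as $1/\ln N$ with an explicit coefficient. In the time domain, the ESQPT produces the bursts of Eq. (22).

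We have not treated the endpoints $\kappa_i=0$ and $\kappa_i=2$, negative $\kappa$, the entropy at finite times, or the bounded term in Eq. (27). ESQPTs in which only a derivative of the density of states is singular also lie outside our analysis. It would be interesting to know whether the coefficient of $\ln N$ distinguishes them as well.
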